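\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\tob}{\operatorname{\widetilde{ob}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tu}{\widetilde{u}}
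\newcommand{\tU}{\widetilde{U}}
\newcommand{\tomega}{\widetilde{\omega}}
\newcommand{\bE}{\bar{E}}

\title{A short proof of Izumi's classification of $G$-kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $G$-kernel of a C$^*$-algebra is an action of a group $G$ defined only modulo inner automorphisms.
Izumi described the conjugacy classes of $G$-kernels of the strongly self-absorbing Kirchberg algebras
$M_{\fP^\infty}\otimes\cO_\infty$ by a short exact sequence, when $G$ is either $\Z^n$ or a poly-$\Z$ group of Hirsch length at most 5.
We give a short proof of this theorem, based on the fact that the classes of outer cocycle actions form a finitely generated module
over the $K_0$-ring.
The proof makes no distinction between the two cases, and it applies to every poly-$\Z$ group.
\end{abstract}

\section{Introduction}

When a group $G$ acts on a simple unital C$^*$-algebra $A$ only modulo inner automorphisms, one speaks of a $G$-kernel
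$\alpha:G\to\Out(A)$.
Its failure to come from a cocycle action is measured by a class $\ob(\alpha)\in H^3(G,\T)$.
For amenable groups and the hyperfinite II$_1$ factor, the work of Connes, Jones, and Ocneanu shows that this class is arbitrary
and determines $\alpha$ (see \cite{O85}).
For C$^*$-algebras it is constrained by $K$-theory, as Evington and Gir\'on Pacheco \cite{EGP23} discovered.

Izumi \cite{I23} refined $\ob(\alpha)$ to a class $\tob(\alpha)\in H^3(G,K_0^\#(A))$.
His main theorem \cite[Theorem 4.15]{I23} concerns $A=M_{\fP^\infty}\otimes\cO_\infty$, with $G$ either $\Z^n$ or a poly-$\Z$ group
of Hirsch length at most 5.
It says that the conjugacy classes of $G$-kernels form a group $\cF_A(G)$, that $\tob$ maps this group onto $H^3(G,K_0^\#(A))$,
and that the kernel is the subgroup $\ker\delta_1$ of the Dadarlat-Pennig group $\bE_A^1(BG)$.
The invariants have since been placed in the framework of crossed modules and infinite loop spaces \cite{GIP}, \cite{PT},
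but we know of no other proof of the theorem.
The purpose of this note is to give a simpler one.
It also removes the bound on the Hirsch length (Theorem \ref{main}).

The main point is the surjectivity of $\tob$.
As in \cite{I23}, we write $G=N\rtimes\Z$ and extend an $N$-kernel that is conjugate to its translate.
In \cite{I23} such a conjugacy is available only if $\Z$ acts trivially on $N$ or if $\ker\delta_1$ vanishes for $N$,
which accounts for the two cases, and the classes vanishing on $N$ require a second construction and a cocycle computation in
the Lyndon-Hochschild-Serre spectral sequence.
We keep track of the 3-cocycle itself instead of its class.
There is then only one obstruction to extension.
It depends additively on the cocycle and lies in a finitely generated $K_0(A)$-module, so it vanishes by divisibility, and we never
have to compute it.

The other steps become shorter too.
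The identification of $\delta_1$ with the Izumi-Matui invariant $\kappa^3$, obtained in \cite[Theorem 4.2]{I23} by a long series of
deformations of projection valued maps, is read off from a clutching function on three edges (Lemma \ref{primary}).
The module structure gives a splitting of $\delta_1$, which replaces the results on Brauer groups used in \cite{I23}
(Lemma \ref{module}).
The unit of $\cF_A(G)$ is obtained from the Rohlin theorem for one automorphism, with no equivariant Rohlin theorem and no order zero maps
(Proposition \ref{unit}).
The stabilization in Lemma \ref{iso}, the construction of inverses, and the final diagram chase follow \cite{I23}, and we include their proofs.
No result of \cite{I23} is assumed.
The theorems we quote are stated in Section 2; they are about bundles and genuine actions, and they also underlie the original proof.

\section{Preliminaries}

We fix a possibly empty set $\fP$ of primes, and put
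$$A=M_{\fP^\infty}\otimes\cO_\infty,\qquad M_{\fP^\infty}=\bigotimes_{p\in\fP}M_{p^\infty},\qquad R=K_0(A)=\Z[1/p;\;p\in\fP].$$
An $R$-module is just an abelian group on which every $p\in\fP$ acts invertibly, and additive maps between $R$-modules are $R$-linear.
Let $A^s=A\otimes\K$, let $\{E_{ij}\}$ be matrix units of $\K$, and let $e=1\otimes E_{11}$.
We identify $A$ with $eA^se$.

The letter $G$ always stands for a poly-$\Z$ group, that is, a group built from the trivial group by finitely many steps
$N\mapsto N\rtimes\Z$.
The number of steps is the Hirsch length $h(G)$.
Such a group is torsion-free and amenable, and $BG$ has a finite CW-complex model.
All coefficient modules carry the trivial $G$-action.

By a $G$-kernel we mean an \textit{injective} homomorphism $G\to\Out(A)$.
A \textit{lifting} of it is a pair $(\alpha,u)$ consisting of representatives $\alpha_g\in\Aut(A)$ and unitaries $u(g,h)\in U(A)$ with
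$\alpha_g\circ\alpha_h=\Ad u(g,h)\circ\alpha_{gh}$.
We also write $\alpha$ for the $G$-kernel.
The equation
\begin{equation}\label{obs}
\alpha_g(u(h,k))u(g,hk)=\omega(g,h,k)u(g,h)u(gh,k)
\end{equation}
defines a cocycle $\omega\in Z^3(G,\T)$, the \textit{anomaly} of $(\alpha,u)$, and $\ob(\alpha)=[\omega]$.
The liftings with anomaly 1 are the outer cocycle actions.
Two liftings $(\alpha,u)$ and $(\beta,v)$ are \textit{cocycle conjugate} if there are an isomorphism $\theta$ and unitaries $w_g$ with
$$\theta\circ\alpha_g\circ\theta^{-1}=\Ad w_g\circ\beta_g,\qquad \theta(u(g,h))=w_g\beta_g(w_h)v(g,h)w_{gh}^*.$$
This relation preserves the anomaly, whereas replacing $u$ by $\mu u$ with $\mu\in C^2(G,\T)$ multiplies the anomaly by $\partial\mu$.
Liftings of conjugate $G$-kernels become cocycle conjugate after such a replacement.

Let $\cL_A(G)$ be the set of cocycle conjugacy classes of liftings, let $\cE_A(G)$ be the subset of classes with anomaly 1, and let
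$\cF_A(G)$ be the set of conjugacy classes of $G$-kernels.
We have $A\otimes A\cong A$, and a tensor product of automorphisms is outer if one of the factors is.
So the tensor product makes the three sets commutative semigroups, which we write additively.
The anomaly $\cL_A(G)\to Z^3(G,\T)$ and the forgetful surjection $f:\cL_A(G)\to\cF_A(G)$ are homomorphisms.
We fix an outer $G$-action $\gamma$ on $A$.

The group $U(A)$ is connected with $\pi_1(U(A))=R$.
Let $K_0^\#(A)$ be the preimage of $\T$ in the universal covering group $\tU(A)$, so that we have an extension
$$0\to R\xrightarrow{j}K_0^\#(A)\xrightarrow{\ev}\T\to0.$$
It is generated by $R$ and the scalar paths $t\mapsto e^{2\pi irt}$, $r\in\R$.
Hence it is central, it is fixed pointwise by $\Aut(A)$, and
\begin{equation}\label{Ksharp}
K_0^\#(A)=(R\times\R)/\Z(1,-1)\cong R/\Z\times\R,\qquad [(x,r)]\mapsto([x],x+r).
\end{equation}
In the last description, $\ev([x],y)=e^{2\pi i(y-x)}$.
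If we lift each $u(g,h)$ to $\tu(g,h)\in\tU(A)$, then Eq.(\ref{obs}) for $\tu$ defines a cocycle $\tomega\in Z^3(G,K_0^\#(A))$,
whose class is Izumi's invariant $\tob(\alpha)$.
For a cocycle action $\tomega$ takes values in $R$, and its class in $H^3(G,R)$ is the invariant $\kappa^3(\alpha,u)$ of \cite{IMI}.
Both invariants are additive, since the two embeddings of $A$ into $A\otimes A\cong A$ induce the identity on $K_0^\#(A)$.
In terms of the exact sequence
\begin{equation}\label{LES}
H^2(G,\T)\xrightarrow{\partial_A}H^3(G,R)\xrightarrow{j_*}H^3(G,K_0^\#(A))\xrightarrow{\ev_*}H^3(G,\T),
\end{equation}
the definitions give $\ev_*\circ\tob=\ob$, $\tob\circ f=j_*\circ\kappa^3$ on $\cE_A(G)$, and $\kappa^3(\gamma,\mu)=\partial_A[\mu]$
for $\mu\in Z^2(G,\T)$.

We now state the results that we quote.
Let $\Aut_0(A^s)$ be the group of automorphisms acting trivially on $K_0(A^s)$, and let $P$ be the space of projections in $A^s$
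equivalent to $e$.

\begin{theorem}[Dadarlat-Pennig \cite{DP-I}, \cite{DP-II}]\label{DP}
Let $X$ be a finite connected CW-complex.
\begin{itemize}
\item[$(1)$] $\Aut(A)$ is contractible.
The map $\Aut_0(A^s)\to P$, $\theta\mapsto\theta(e)$, is a homotopy equivalence.
The homotopy groups of $\Aut_0(A^s)$ are $R$ in positive even degrees, and trivial otherwise.
\item[$(2)$] The isomorphism classes of principal $\Aut(A^s)$-bundles over $X$ form a group $E_A^1(X)$ under the tensor product of the
associated $A^s$-bundles.
Those of principal $\Aut_0(A^s)$-bundles form the subgroup $\bE_A^1(X)$ of classes with trivial monodromy on $K_0(A^s)$.
It is the degree one part of a cohomology theory $\bE_A^*$ whose coefficients are the homotopy groups of $\Aut_0(A^s)$.
\end{itemize}
\end{theorem}

We write $\delta_1:\bE_A^1(X)\to H^3(X,\pi_2(P))$ for the primary obstruction to a section.

\begin{theorem}[Meyer, Gabe-Szab\'o, Szab\'o]\label{GS}
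Let $G$ be a poly-$\Z$ group.
\begin{itemize}
\item[$(1)$] The assignment $\beta\mapsto\cP_\beta=(EG\times\Aut(A^s))/G$ is a bijection from the set of cocycle conjugacy classes of
outer $G$-actions on $A^s$ onto $E_A^1(BG)$.
\item[$(2)$] All outer $G$-actions on $A$ are cocycle conjugate, and they are semi-strongly self-absorbing.
\end{itemize}
\end{theorem}

Part (1) combines \cite[Theorem 3.10]{Me21} and \cite[Theorem 6.2]{GS} (see \cite{IMII} too).
For (2), see \cite{Sz19} or \cite[Corollary 6.11]{GS}.
Semi-strong self-absorption is needed only as the hypothesis of the next theorem.
By its definition, it holds for trivial actions on strongly self-absorbing algebras, and it is preserved by pulling an action back along a
group homomorphism.
Let $F(A)$ be the central sequence algebra of $A$ with respect to a free ultrafilter.

\begin{theorem}[{Szab\'o \cite[Theorems 3.7 and 4.7]{Sz18}}]\label{McDuff}
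Let $\alpha$ be an action of a countable group $\Gamma$ on $A$, and let $\sigma$ be a semi-strongly self-absorbing $\Gamma$-action on $D$.
If $D$ embeds unitally and equivariantly into $F(A)$, then $\alpha$ is cocycle conjugate to $\alpha\otimes\sigma$.
\end{theorem}

The Fr\'echet filter is used in \cite{Sz18}; one passes to it by taking a subsequence.

\begin{theorem}[{Kirchberg-Phillips \cite[Proposition 3.4]{KP}, Nakamura \cite[Theorem 1]{N00}}]\label{Rohlin}
The algebra $F(A)$ is purely infinite and simple.
If all non-zero powers of $\theta\in\Aut(A)$ are outer, then for every $n\in\N$ there are projections $r_{k,i}\in F(A)$,
$k\in\{n,n+1\}$, $i\in\Z/k\Z$, with sum 1 and $\theta(r_{k,i})=r_{k,i+1}$.
\end{theorem}

Inner automorphisms act trivially on $F(A)$, so a $G$-kernel induces a genuine $G$-action on it.
We use two standard devices.
By \textit{reindexing}, a separable unital $G$-invariant subalgebra of $F(A)$ has a unital equivariant copy commuting with any given separable
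subset.
By the \textit{diagonal argument}, countably many relations among contractions in $F(A)$ and their translates can be satisfied exactly
if every finite set of them can be satisfied with arbitrarily small error.

\section{Classification}
\subsection{Module $\cE_A(G)$}

For a cocycle action $(\alpha,u)$, the Packer-Raeburn trick \cite[Theorem 3.4]{PR89} provides $W_g\in U(M(A^s))$ with
$W_g(\alpha_g\otimes\id)(W_h)(u(g,h)\otimes1)=W_{gh}$.
We call the action $\beta_g=\Ad W_g\circ(\alpha_g\otimes\id)\in\Aut_0(A^s)$ a \textit{stabilization} of $(\alpha,u)$.
The elements $w_g=W_ge$ satisfy $w_g^*w_g=e$ and $w_gw_g^*=\beta_g(e)$, and they recover the cocycle action by
\begin{equation}\label{corner}
\alpha_g(x)=w_g^*\beta_g(x)w_g,\qquad u(g,h)=w_g^*\beta_g(w_h^*)w_{gh}.
\end{equation}
Conversely, for any action $\beta:G\to\Aut_0(A^s)$ there are partial isometries $w_g$ from $e$ to $\beta_g(e)$.
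Then Eq.(\ref{corner}) defines a cocycle action, whose class does not depend on their choice, and $\beta$ is a stabilization of it with
$W_g=\sum_i\beta_g(1\otimes E_{i1})w_g(1\otimes E_{1i})$.

\begin{lemma}\label{iso}
Sending $(\alpha,u)$ to the bundle $\cP_\beta$ of a stabilization gives an isomorphism $\cE_A(G)\cong\bE_A^1(BG)$.
In particular, $\cE_A(G)$ is a group.
\end{lemma}

\begin{proof}
The map is well defined and additive, as stabilizations and associated bundles respect cocycle conjugacy and tensor products.
It is surjective by Theorem \ref{GS},(1) and the above.
Suppose that two stabilizations $\beta$ and $\beta'$ have isomorphic bundles, so that they are cocycle conjugate via some $\theta$.
Theorem \ref{GS},(1) also shows that $\beta$ is cocycle conjugate to $\beta\otimes\id_{A^s}$, which commutes with $\id\otimes\theta^{-1}$.
Thus $\beta$ is cocycle conjugate to itself via an automorphism inducing $\theta_*^{-1}$ on $K_0(A^s)$, and we may assume $\theta_*=\id$.
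After an inner perturbation we have $\theta(e)=e$.
Then $\theta|_A$ is a cocycle conjugacy between the cocycle actions given by Eq.(\ref{corner}).
\end{proof}

From now on we identify these two groups.
Let $V=\{v\in A^s;\;v^*v=e\}$, and consider the principal $U(A)$-bundle $q:V\to P$, $q(v)=vv^*$.
The space $V$ is contractible: a strongly continuous path of isometries of $\ell^2$ moves it into $\{v;\;ev=0\}$, and then
$(\cos t)v+(\sin t)e$ moves it to $e$.
We identify $\pi_2(P)$ with $\pi_1(U(A))=R$ by the connecting map.
Thus, if a map $S^2\to P$ is lifted to $V$ on each of two complementary discs, its class is the loop in $U(A)$ by which the lifts differ.
This involves one choice of sign, which has no effect on $\ker\delta_1$, and we make it so that the next formula has no sign.

\begin{lemma}\label{primary}
We have $\delta_1=\kappa^3$ on $\cE_A(G)$.
\end{lemma}

\begin{proof}
Let $\beta$ and $(\alpha,u)$ be related by Eq.(\ref{corner}) with $w_1=e$.
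By Theorem \ref{DP},(1), we have to compute the primary obstruction to a $\beta$-equivariant map $EG\to P$.
We use the model of $EG$ with one $n$-simplex for each $(g_0,\dots,g_n)\in G^{n+1}$.
The map $L_g(v)=\beta_g(v)w_g$ of $V$ covers $\beta_g$, and
$$L_g(e)=w_g,\qquad L_g(vz)=L_g(v)\alpha_g(z),\qquad L_{gh}(v)=L_gL_h(v)u(g,h)$$
for $z\in U(A)$.
Choose paths $v_h(t)$ in $V$ from $e$ to $w_h$, and paths $u_t(g,h)$ in $U(A)$ from 1 to $u(g,h)$, constant if $g=1$.
The latter define $\tu(g,h)$.
We map the edge $(g,gh)$ to $V$ by the path
$$L_g(v_h(t))u_t(g,h),$$
which runs from $w_g$ to $w_{gh}$.
Since $V$ is contractible, the resulting map $\psi$ on the 1-skeleton extends over all the triangles $(1,g,h)$.
Now $q\circ\psi$ is equivariant on the 1-skeleton, and so it extends to an equivariant map from the 2-skeleton to $P$.

Consider this map on the boundary of $(1,g,gh,ghk)$.
On the three faces containing the first vertex, it is lifted by $\psi$.
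On the remaining face $g\cdot(1,h,hk)$, it is lifted by $g\cdot x\mapsto L_g(\psi(x))$.
So the value of the obstruction cocycle at $(g,h,k)$ is the class of the loop $z$ defined on the boundary of $(1,h,hk)$ by
$\psi(g\cdot x)=L_g(\psi(x))z(x)$.
On the edges $(1,h)$, $(h,hk)$, and $(1,hk)$, this loop is respectively
$$u_t(g,h),\qquad \alpha_g(u_t(h,k))^*u(g,h)u_t(gh,k),\qquad u_t(g,hk).$$
Lifted to $\tU(A)$ from 1, the first two edges end at $\alpha_g(\tu(h,k))^{-1}\tu(g,h)\tu(gh,k)$, and the third ends at $\tu(g,hk)$.
These end points differ by $\tomega(g,h,k)$.
\end{proof}

For $A=\cO_\infty$, the splitting in the next lemma is noted in \cite[Section 5]{I23}.

\begin{lemma}\label{module}
The group $\cE_A(G)$ is a finitely generated $R$-module.
There is a homomorphism $s:H^3(G,R)\to\cE_A(G)$ with $\kappa^3\circ s=\id$ and $s(\partial_A[\mu])=[(\gamma,\mu)]$
for all $\mu\in Z^2(G,\T)$.
In particular, $[\gamma]=0$.
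\end{lemma}

\begin{proof}
Every coefficient group of $\bE_A^*$ is $R$ or 0, and $R$ is Noetherian.
Attaching the cells of $BG$ one at a time, we see from the long exact sequences and the five lemma that each $\bE_A^i(BG)$ is
a finitely generated $R$-module.

The $\K$-bundles over $BG$ form a group isomorphic to $H^3(G,\Z)$ via the primary obstruction, which is the Dixmier-Douady class.
Tensoring them with $A$ gives a homomorphism $H^3(G,\Z)\to\bE_A^1(BG)$.
Let $s$ be its $R$-linear extension to $H^3(G,\Z)\otimes R=H^3(G,R)$.
The map $\Aut(\K)\to\Aut_0(A^s)$ induces on $\pi_2$ the map $\pi_1(\T)\to\pi_1(U(A))$, that is, the inclusion $\Z\subset R$.
Hence $\kappa^3\circ s=\delta_1\circ s=\id$.

A stabilization of $(\gamma,\mu)$ is $\gamma\otimes\Ad\lambda$, where $\lambda$ is a projective representation with multiplier $\bar\mu$.
Its associated bundle is the tensor product of an $A$-bundle and a $\K$-bundle, and the former is trivial because $\Aut(A)$ is contractible.
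So $[(\gamma,\mu)]$ lies in the image of $s$, and it must be $s(\kappa^3(\gamma,\mu))=s(\partial_A[\mu])$.
\end{proof}

\subsection{Groups $\cL_A(G)$ and $\cF_A(G)$}

The following proof uses two familiar techniques: isometries with orthogonal translates as in \cite{GI11} and \cite{GS}, and
spreading a path of embeddings along Rohlin towers as in \cite{HW07}.

\begin{proposition}\label{unit}
Every $G$-kernel $\alpha$ of $A$ is conjugate to $\alpha\otimes\gamma$.
\end{proposition}

\begin{proof}
We may assume $G\neq\{1\}$.
First we observe that Theorem \ref{McDuff} holds for $G$-kernels, with conjugacy as its conclusion.
Indeed, take a countable free group $\Gamma$ mapping onto $G$, lift $\Gamma\to G\to\Out(A)$ to an action, and pull $\sigma$ back to $\Gamma$.
A cocycle conjugacy of the $\Gamma$-actions is a conjugacy of the $G$-kernels.

\textit{Step 1. $\alpha$ is conjugate to $\alpha\otimes\rho$ for every $G$-action $\rho$ on $\cO_\infty$.}
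Let $g_1,\dots,g_m\in G\setminus\{1\}$.
As $G$ is torsion-free, Theorem \ref{Rohlin} gives a non-zero projection in $F(A)$ orthogonal to its $\alpha_{g_i}$-translate,
and an isometry $y_i$ with range under it.
Thus $y_i^*\alpha_{g_i}(y_i)=0$.
By reindexing, we may assume that the $G$-invariant C$^*$-algebras generated by $y_1,\dots,y_m$ mutually commute.
Then $y=y_1\cdots y_m$ satisfies $y^*\alpha_{g_i}(y)=0$ for all $i$.
The diagonal argument gives an isometry $y\in F(A)$ with $y^*\alpha_g(y)=0$ for all $g\neq1$.
So $S_h\mapsto\alpha_h(y)$ is a unital embedding of $\cO_\infty=C^*(S_h;\;h\in G)$, equivariant for the action $\sigma_g(S_h)=S_{gh}$.
This action is outer: for $g\neq1$ and $x\in\cO_\infty$ we have $S_{gh}^*xS_h\to0$ as $h\to\infty$, while $\sigma_g=\Ad x$
would give $S_{gh}^*xS_h=x$.
By Theorem \ref{GS},(2) and Theorem \ref{McDuff}, $\alpha$ is conjugate to $\alpha\otimes\sigma$, and $\sigma$ is cocycle conjugate to
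$\sigma\otimes\rho$.
Step 1 follows.

\textit{Step 2. For $p\in\fP$, the matrix algebra $M_p$ embeds unitally into $F(A)^G$.}
We use induction on $h(G)$, the statement being clear for the trivial group.
Let $G=N\rtimes\langle\xi\rangle$ and let $\varphi:M_p\to F(A)^N$ be a unital embedding.
Reindexing gives another one, $\psi$, whose range commutes with that of $\alpha_\xi^k\circ\varphi$ for all $k\in\Z$.
Two commuting unital embeddings of $M_p$ are joined by a path of embeddings of length at most $2\pi$: write the flip of $M_p\otimes M_p$
as $1-2r$ with a projection $r$, and conjugate by $e^{\pi itr}$, $0\leq t\leq1$.
Passing through $\psi$, we get for each $k$ a $4\pi$-Lipschitz path $\{\varphi_{k,t}\}_{t\in[0,1]}$ of unital embeddings into $F(A)^N$
from $\varphi$ to $\alpha_\xi^{-k}\circ\varphi$.
Let $\rho$ be an outer action of $G/N$ on $\cO_\infty$, and take $r_{k,i}\in F(\cO_\infty)$ for $\rho_\xi$ as in Theorem \ref{Rohlin}.
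Then
$$\Phi(x)=\sum_{k=n,n+1}\ \sum_{i=0}^{k-1}\alpha_\xi^i(\varphi_{k,i/k}(x))\otimes r_{k,i}$$
is a unital embedding of $M_p$ into $F(A\otimes\cO_\infty)^N$.
Since $\alpha_\xi^k\circ\varphi_{k,1}=\varphi_{k,0}$, it satisfies $\|(\alpha_\xi\otimes\rho_\xi)\circ\Phi-\Phi\|\leq4\pi/n$.
The diagonal argument embeds $M_p$ unitally into $F(A\otimes\cO_\infty)^G$, which is isomorphic to $F(A)^G$ by Step 1.

By Step 2 and reindexing, $M_{\fP^\infty}$ embeds unitally into $F(A)^G$.
Theorem \ref{McDuff} and Step 1 now show that $\alpha$ is conjugate to $\alpha\otimes\id_{M_{\fP^\infty}}\otimes\sigma$, and
$\id_{M_{\fP^\infty}}\otimes\sigma$ is cocycle conjugate to $\gamma$ by Theorem \ref{GS},(2).
\end{proof}

\begin{cor}\label{group}
The semigroups $\cL_A(G)$ and $\cF_A(G)$ are groups with unit $[\gamma]$.
\end{cor}

\begin{proof}
Let $x=[(\alpha,u)]\in\cL_A(G)$ have anomaly $\omega$.
Proposition \ref{unit} gives $x=[(\alpha,\mu u)]+[\gamma]$ for some $\mu\in C^2(G,\T)$.
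Since $[\gamma]+[\gamma]=[\gamma]$, we get $x+[\gamma]=x$.
Let $J$ be the conjugate-linear automorphism of $A$ fixing the matrix units and the Cuntz generators.
The class $\bar x$ of $(J\circ\alpha\circ J^{-1},J(u))$ has anomaly $\bar\omega$, so $x+\bar x$ lies in the group $\cE_A(G)$, and $x$ is
invertible.
Finally, $\cF_A(G)$ is a quotient of $\cL_A(G)$.
\end{proof}

\subsection{Structure of $\cF_A(G)$}

The following statement contains both cases of \cite[Theorem 4.15]{I23}.

\begin{theorem}\label{main}
Let $A=M_{\fP^\infty}\otimes\cO_\infty$, where $\fP$ is any set of primes, and let $G$ be any poly-$\Z$ group.
Then $\cF_A(G)$ is a group, and the sequence
$$0\to\ker\delta_1\xrightarrow{\ f\ }\cF_A(G)\xrightarrow{\ \tob\ }H^3(G,K_0^\#(A))\to0$$
is exact.
\end{theorem}

Two lemmas will supply the $G$-kernels needed for surjectivity.
Let $G=N\rtimes\langle\xi\rangle$, and write $a'=\xi a\xi^{-1}$ for $a\in N$.
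For $\omega\in Z^3(G,\T)$, we use the slant product, familiar from twisted quantum doubles \cite{DPR}:
$$\omega_\xi(a,b)=\omega(\xi,a,b)\,\omega(a',\xi,b)^{-1}\,\omega(a',b',\xi),\qquad a,b\in N.$$
It has two standard properties.
First, the alternating product of the cocycle relations at $(\xi,a,b,c)$, $(a',\xi,b,c)$, $(a',b',\xi,c)$, and $(a',b',c',\xi)$ reads
\begin{equation}\label{slant}
\omega(a,b,c)=\partial\omega_\xi(a,b,c)\,\omega(a',b',c').
\end{equation}
Secondly, \textit{the pair $(\omega|_N,\omega_\xi)$ determines the class $[\omega]$}.
Indeed, let $Y$ be the mapping torus of the map induced by $a\mapsto a'$ on the unnormalized bar construction $BN$.
The prism homotopy given by $\xi$ defines a map $Y\to BG$, which is a homotopy equivalence since both spaces are aspherical and it is
bijective on $\pi_1$.
The 3-cells of $Y$ are the simplices $[a|b|c]$ and the prisms $[a|b]\times[0,1]$, and the latter are sent to
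$[\xi|a|b]-[a'|\xi|b]+[a'|b'|\xi]$.
So $\omega$ pulls back to the cellular cocycle $(\omega|_N,\omega_\xi)$.

For $x=[(\alpha,u)]\in\cL_A(N)$ with anomaly $\omega|_N$, let $T_\omega x$ be the class of the lifting
$$a\mapsto\alpha_{a'},\qquad (a,b)\mapsto\omega_\xi(a,b)u(a',b').$$
It depends only on $x$ and $\omega$, its anomaly is again $\omega|_N$ by Eq.(\ref{slant}), and
\begin{equation}\label{additive}
T_{\omega_1\omega_2}(x_1+x_2)=T_{\omega_1}x_1+T_{\omega_2}x_2.
\end{equation}

\begin{lemma}\label{extend}
If $T_\omega$ has a fixed point, then $\omega$ is the anomaly of an element of $\cL_A(G)$.
\end{lemma}

\begin{proof}
Let $[(\alpha,u)]$ be fixed.
Then there are $\theta\in\Aut(A)$ and $w_a\in U(A)$ with
\begin{equation}\label{fixed}
\begin{split}
\theta\circ\alpha_a\circ\theta^{-1}&=\Ad w_a\circ\alpha_{a'},\\
\theta(u(a,b))&=\omega_\xi(a,b)w_a\alpha_{a'}(w_b)u(a',b')w_{ab}^*.
\end{split}
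\end{equation}
By the first equation, $a\xi^l\mapsto[\alpha_a\circ\theta^l]$ is a homomorphism $G\to\Out(A)$, possibly not injective, and we can extend
$(\alpha,u)$ to a lifting of it with $\alpha_\xi=\theta$ and $u(\xi,a)=w_au(a',\xi)$.
Let $\nu$ be its anomaly, so that $\nu|_N=\omega|_N$.
Applying Eq.(\ref{obs}) to $(\xi,a,b)$, $(a',\xi,b)$, and $(a',b',\xi)$ in turn, we get
\begin{align*}
\theta(u(a,b))u(\xi,ab)&=\nu(\xi,a,b)\,u(\xi,a)u(a'\xi,b)\\
&=\nu(\xi,a,b)\nu(a',\xi,b)^{-1}\,w_a\alpha_{a'}(u(\xi,b))u(a',b'\xi)\\
&=\nu_\xi(a,b)\,w_a\alpha_{a'}(w_b)u(a',b')u(a'b',\xi).
\end{align*}
Comparison with Eq.(\ref{fixed}) gives $\nu_\xi=\omega_\xi$, and so $[\nu]=[\omega]$.
Multiplying $u$ by a scalar cochain makes the anomaly equal to $\omega$, and tensoring with $\gamma$ makes the homomorphism injective.
\end{proof}

\begin{lemma}\label{realize}
A cocycle $\omega\in Z^3(G,\T)$ is the anomaly of an element of $\cL_A(G)$ in each of the following cases:
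\begin{itemize}
\item[$(1)$] $A=\cO_\infty$, and $\omega=e^{2\pi ic}$ with $c\in Z^3(G,\R)$.
\item[$(2)$] $\omega^m=1$ for some $m\in\N$ invertible in $R$.
\end{itemize}
\end{lemma}

\begin{proof}
In either case, let $Z$ be the group of all cocycles of the given form.
We use induction on $h(G)$.
For the trivial group, $Z=\{1\}$.
Let $G=N\rtimes\langle\xi\rangle$.
By Eq.(\ref{additive}), $T_1$ is an endomorphism of $\cE_A(N)$, and
$$Q=\cE_A(N)/(T_1-\id)\cE_A(N)$$
is a finitely generated $R$-module by Lemma \ref{module}.
For $\omega\in Z$, the induction hypothesis provides $x\in\cL_A(N)$ with anomaly $\omega|_N$.
The difference $T_\omega x-x$ in the group $\cL_A(N)$ has anomaly 1, and we set
$$d(\omega)=[T_\omega x-x]\in Q.$$
The other possible choices of $x$ are $x+y$ with $y\in\cE_A(N)$, and they change $T_\omega x-x$ by $T_1y-y$.
So $d(\omega)$ is well defined, and it vanishes exactly when $T_\omega$ has a fixed point.
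By Eq.(\ref{additive}), $d:Z\to Q$ is a homomorphism.

In case (1), $Z$ is divisible and $Q$ is a finitely generated abelian group.
In case (2), each element of $Z$ is killed by an integer acting invertibly on $Q$.
In both cases $d=0$, and Lemma \ref{extend} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We know that $\cF_A(G)$ is a group by Corollary \ref{group}, and that $\delta_1=\kappa^3$ by Lemma \ref{primary}.

If $x\in\ker\kappa^3$ satisfies $f(x)=0$, then $x=[(\gamma,\mu)]$ for some $\mu\in Z^2(G,\T)$, and Lemma \ref{module} gives
$x=s(\kappa^3(x))=0$.
Thus $f$ is injective on $\ker\kappa^3$.

The map $\tob\circ f=j_*\circ\kappa^3$ vanishes on $\ker\kappa^3$.
Conversely, let $\tob(\alpha)=0$.
Then $\ob(\alpha)=0$, so $[\alpha]=f(x)$ with $x\in\cE_A(G)$.
Since $j_*\kappa^3(x)=0$, Eq.(\ref{LES}) gives $\kappa^3(x)=\partial_A[\mu]$ for some $\mu\in Z^2(G,\T)$.
Now $x-[(\gamma,\mu)]$ belongs to $\ker\kappa^3$ and is sent to $[\alpha]$ by $f$.

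As $\kappa^3$ is surjective by Lemma \ref{module}, the image of $\tob$ contains $j_*H^3(G,R)=\ker\ev_*$.
It remains to realize $\ev_*c$ as $\ob(\alpha)$ for each $c\in H^3(G,K_0^\#(A))$.
Decompose $c$ according to Eq.(\ref{Ksharp}).
Since $BG$ is a finite complex, the component in $H^3(G,R/\Z)$ comes from $H^3(G,\frac1m\Z/\Z)$ for some $m$ invertible in $R$.
Hence $\ev_*c=[\omega_1\omega_2]$, with $\omega_1$ and $\omega_2$ as in (1) and (2) of Lemma \ref{realize}.
That lemma realizes $\omega_1$ in $\cO_\infty$ and $\omega_2$ in $A$, and the tensor product realizes $\omega_1\omega_2$ in
$\cO_\infty\otimes A\cong A$.
\end{proof}

\section{Comments}

1. The real part of the invariant is realized in $\cO_\infty$ and only afterwards transferred to $A$.
This order matters when $R=\Q$, where a finitely generated $R$-module can receive non-zero homomorphisms from a divisible group.
A separate treatment of $\cO_\infty$ was suggested in \cite[Section 5]{I23}, where a natural splitting of the exact sequence for $N$ was
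proposed as the way to continue the induction.
Lemma \ref{realize} shows that one can do without it.

2. Izumi's conjecture \cite[Conjecture 4.10]{I23} predicts the same exact sequence for every amenable group with a finite model of $BG$.
We do not address this generality.
Our argument uses the poly-$\Z$ structure in Step 2 of Proposition \ref{unit} and in Lemma \ref{realize}.

\begin{thebibliography}{99}

\bibitem{DP-I} M. Dadarlat and U. Pennig,
\textit{A Dixmier-Douady theory for strongly self-absorbing C$^*$-algebras.}
J. Reine Angew. Math. \textbf{718} (2016), 153--181.

\bibitem{DP-II} M. Dadarlat and U. Pennig,
\textit{A Dixmier-Douady theory for strongly self-absorbing C$^*$-algebras II: the Brauer group.}
J. Noncommut. Geom. \textbf{9} (2015), 1137--1154.

\bibitem{DPR} R. Dijkgraaf, V. Pasquier, and P. Roche,
\textit{Quasi Hopf algebras, group cohomology and orbifold models.}
Nuclear Phys. B Proc. Suppl. \textbf{18B} (1990), 60--72.

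\bibitem{EGP23} S. Evington and S. Gir\'on Pacheco,
\textit{Anomalous symmetries of classifiable C$^*$-algebras.}
Studia Math. \textbf{270} (2023), 73--101.

\bibitem{GS} J. Gabe and G. Szab\'o,
\textit{The dynamical Kirchberg-Phillips theorem.}
Acta Math. \textbf{232} (2024), 1--77.

\bibitem{GIP} S. Gir\'on Pacheco, M. Izumi, and U. Pennig,
\textit{$G$-kernels and crossed modules.}
arXiv:2509.04134.

\bibitem{GI11} P. Goldstein and M. Izumi,
\textit{Quasi-free actions of finite groups on the Cuntz algebra $\cO_\infty$.}
Tohoku Math. J. \textbf{63} (2011), 729--749.

\bibitem{HW07} I. Hirshberg and W. Winter,
\textit{Rokhlin actions and self-absorbing C$^*$-algebras.}
Pacific J. Math. \textbf{233} (2007), 125--143.

\bibitem{I23} M. Izumi,
\textit{$G$-kernels of Kirchberg algebras.}
arXiv:2309.03441.

\bibitem{IMI} M. Izumi and H. Matui,
\textit{Poly-$\Z$ group actions on Kirchberg algebras I.}
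Int. Math. Res. Not. (2021); arXiv:1810.05850.

\bibitem{IMII} M. Izumi and H. Matui,
\textit{Poly-$\Z$ group actions on Kirchberg algebras II.}
Invent. Math. \textbf{224} (2021), 699--766.

\bibitem{KP} E. Kirchberg and N. C. Phillips,
\textit{Embedding of exact C$^*$-algebras in the Cuntz algebra $\cO_2$.}
J. Reine Angew. Math. \textbf{525} (2000), 17--53.

\bibitem{Me21} R. Meyer,
\textit{On the classification of group actions on C$^*$-algebras up to equivariant KK-equivalence.}
Ann. K-Theory \textbf{6} (2021), 157--238.

\bibitem{N00} H. Nakamura,
\textit{Aperiodic automorphisms of nuclear purely infinite simple C$^*$-algebras.}
Ergodic Theory Dynam. Systems \textbf{20} (2000), 1749--1765.

\bibitem{O85} A. Ocneanu,
\textit{Actions of discrete amenable groups on von Neumann algebras.}
Lecture Notes in Math. 1138, Springer, 1985.

\bibitem{PR89} J. A. Packer and I. Raeburn,
\textit{Twisted crossed products of C$^*$-algebras.}
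Math. Proc. Cambridge Philos. Soc. \textbf{106} (1989), 293--311.

\bibitem{PT} U. Pennig and G. Tridimas,
\textit{Infinite loop spaces and group actions on strongly self-absorbing C$^*$-algebras.}
arXiv:2607.20105.

\bibitem{Sz18} G. Szab\'o,
\textit{Strongly self-absorbing C$^*$-dynamical systems.}
Trans. Amer. Math. Soc. \textbf{370} (2018), 99--130.

\bibitem{Sz19} G. Szab\'o,
\textit{Actions of certain torsion-free elementary amenable groups on strongly self-absorbing C$^*$-algebras.}
Comm. Math. Phys. \textbf{371} (2019), 267--284.

\end{thebibliography}
\end{document}
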